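\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fun}{\operatorname{Fun}}
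\newcommand{\colim}{\operatorname{colim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\KL}{K^{\mathrm{top}}_\Lambda}

\title{On the lattice conjecture in families of smooth and proper dg-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Blanc's lattice conjecture, in its K\"unneth form, passes from one very general member of a smooth and proper family of dg-categories to every member. When the base is projective, it also passes to the total category. Under the same hypothesis, the topological $K$-theory of the total category is the cohomology of the base with coefficients in a local system of $KU$-modules, as Moulinos showed for Azumaya algebras. In particular, the conjecture holds for all smooth and proper limits of derived categories of smooth projective varieties.
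\end{abstract}

\tableofcontents

\section{Introduction}

Blanc's topological $K$-theory \cite{Bl} assigns to a $\C$-linear dg-category $A$ a module $\Kt(A)$ over the complex $K$-theory spectrum $KU$. It has three basic features:
\begin{itemize}
\item[(1)] it is a localizing invariant;
\item[(2)] $\Kt(\Perf(X))\simeq KU(X^{\an})$ for $X$ separated and of finite type over $\C$;
\item[(3)] it carries a Chern character $\Kt(A)\to HP(A)$ to periodic cyclic homology.
\end{itemize}
The theory was designed to supply the rational structure on periodic cyclic homology predicted by Katzarkov--Kontsevich--Pantev \cite{KKP}.

\begin{conj}[Lattice conjecture, \cite{Bl} Conjecture 1.7]\label{lattice}
If $A$ is smooth and proper, then $\Kt(A)\otimes\C\to HP(A)$ is an equivalence.
\end{conj}

The conjecture holds when $A$ is \emph{geometric}, that is, admissible in $\Perf(X)$ for a smooth projective variety $X$. Its conclusion is also known for many stacks and connective dg-algebras \cite{HLP,Ko,Kh}. Matsumoto \cite{Ma} has proved a $p$-adic comparison theorem for all smooth and proper categories, with refined topological cyclic homology in place of $K$-theory. For categories twisted over a base, the model result is the following.

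\begin{thm}[\cite{Mo} Theorem 9.6]\label{moulinos}
Let $X$ be separated and of finite type over $\C$, and let $\alpha$ be the class of an Azumaya algebra on $X$. Then $\Kt(\Perf(X,\alpha))$ is the $\alpha$-twisted $K$-theory of $X^{\an}$.
\end{thm}

Brown--Moulinos \cite{BM} reprove this theorem, and study its equivariant analogue, by embedding the twisted category in the derived category of a Severi--Brauer scheme or stack. Perry \cite[Section 5]{Pe} treats any family of categories that is admissible in a smooth and proper family of varieties. Both arguments need a geometric embedding over the whole base.

In this article we consider arbitrary smooth and proper families, and we make an assumption on a single fiber. Fix $\Lambda=\Z$ or $\Q$, and write $\KL=\Kt\otimes\Lambda$ and $KU_\Lambda=KU\otimes\Lambda$ for the corresponding localizations; thus $\Kt_\Z=\Kt$. We say that $A$ has the \emph{K\"unneth property} over $\Lambda$ if
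\[
\KL(A)\otimes_{KU_\Lambda}\KL(D)\longrightarrow\KL(A\otimes D)
\]
is an equivalence for every dg-category $D$. If $A$ is smooth and proper, this property implies Conjecture \ref{lattice} for $A$, and it implies that the groups $\pi_i\KL(A)$ are finitely generated over $\Lambda$. Conversely, the conjecture for $A$, $A^{\op}$ and $A\otimes A^{\op}$ implies the K\"unneth property over $\Q$ (Proposition \ref{criterion}). So the lattice conjecture says exactly that every smooth and proper category has the K\"unneth property over $\Q$.

A smooth and proper family $\A$ over a variety $S$ descends to a model $S_0$ over a countable subfield of $\C$ \cite{To}. A point of $S(\C)$ is \emph{very general} if it lies over the generic point of some such model. This holds outside a countable union of proper subvarieties. Our main result is:

\begin{thm}\label{main}
Let $S$ be a smooth connected quasi-projective complex variety, and let $\A$ be a smooth and proper $S$-linear dg-category. Suppose that $\A_s$ has the K\"unneth property over $\Lambda$ for one very general point $s$.
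\begin{enumerate}
\item[(1)] Every fiber $\A_t$, $t\in S(\C)$, has the K\"unneth property over $\Lambda$, and so satisfies the lattice conjecture.
\item[(2)] There is a locally constant sheaf $\F(\A)$ of perfect $KU_\Lambda$-modules on $S^{\an}$, with stalks $\KL(\A_t)$, such that
\[
\KL(\A)\simeq\Gamma(S^{\an},\F(\A)).
\]
\item[(3)] The $\C$-linear category $\A$ has the K\"unneth property over $\Lambda$. If $S$ is projective, it satisfies the lattice conjecture.
\end{enumerate}
\end{thm}

Geometric categories have the K\"unneth property over $\Z$. We therefore obtain a statement with no hypothesis on $K$-theory.

\begin{cor}\label{limits}
Let $S$ and $\A$ be as in the first sentence of Theorem \ref{main}, and suppose that one very general fiber is geometric. Then every fiber satisfies the lattice conjecture, and the topological $K$-groups of the fibers are finitely generated and form local systems. If $S$ is projective, then $\A$ also satisfies the lattice conjecture.
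\end{cor}

We outline the proof. The K\"unneth property amounts to a decomposition of the class of the diagonal bimodule, and we must specialize this decomposition. The difficulty is that the classes occurring in it need not extend over the special fiber. To each family we attach an ind-constructible sheaf $\F(\A)$. We have no direct control of its stalks at special points, but we show that its \emph{costalk} at every point $t$ is $\KL(\A_t)$ (Proposition \ref{purity}). If $j:U\to S$ is a dense open immersion, then $j_!KU\to KU$ is surjective on costalks, and this carries the decomposition from $U$ to $t$. The computation of costalks rests on nil-invariance and d\'evissage with coefficients in $\A$, which we prove in Section \ref{nil}.

\begin{rem}
The strategy is modeled on Voisin's specialization of decompositions of the diagonal \cite{Vo}. For connective algebras, nil-invariance of homotopy $K$-theory is due to Weibel and Land--Tamme, and we use the pullback theorem of \cite{LT}. The shortening of complexes inside a product of categories is in the spirit of Kasprowski--Winges \cite{KW}. The use of dualizability to commute a category past limits is familiar from Efimov's work on localizing motives \cite{Ef}.
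\end{rem}

\begin{rem}
We do not prove the lattice conjecture itself. Nor do we prove that it passes from a special fiber to the very general one; see Question \ref{question}.
\end{rem}

\section{Background on topological $K$-theory}\label{background}

All dg-categories are small and are taken up to Morita equivalence. An $S$-linear category is a module over $\Perf(S)$. It is smooth and proper over $S$ exactly when it is dualizable. Its dual is then $\A^{\op}$, and the coevaluation is the diagonal bimodule $\Delta\in\A\otimes_S\A^{\op}$. Over an affine base, such a category has a single generator. We write $K$ for nonconnective $K$-theory and $KH(\CC)=|K(\CC\otimes\OO(\Delta^\bullet))|$ for homotopy $K$-theory. Both are lax symmetric monoidal localizing invariants that commute with filtered colimits.

\subsection{The K\"unneth property}

The next lemma is a standard duality argument.

\begin{lem}\label{formal}
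Let $\Phi$ be a lax symmetric monoidal functor with $\mathbf 1\simeq\Phi(\mathbf 1)$, and let $A$ be a dualizable object of its source. Suppose that the image under $\Phi$ of the coevaluation lifts to a map $c:\mathbf 1\to\Phi(A)\otimes\Phi(A^\vee)$. Then $\mu:\Phi(A)\otimes\Phi(D)\to\Phi(A\otimes D)$ is an equivalence for every $D$. Moreover, $\Phi$ carries the duality between $A$ and $A^\vee$ to a duality.
\end{lem}

\begin{proof}
Using the evaluation of $A$, define
\[
\nu_D:\Phi(A\otimes D)\xrightarrow{c\otimes1}\Phi(A)\otimes\Phi(A^\vee)\otimes\Phi(A\otimes D)\longrightarrow\Phi(A)\otimes\Phi(D).
\]
The triangle identity gives $\mu\nu_D=1$, and in particular $\nu_{\mathbf 1}=1$. Associativity gives $\nu_D\mu=\nu_{\mathbf 1}\otimes1=1$. The equation $\nu_{\mathbf 1}=1$ and its analogue for $A^\vee$ are the triangle identities for $\Phi(A)$ and $\Phi(A^\vee)$.
\end{proof}

The functor $\Kt$ is lax symmetric monoidal, and the Chern character is multiplicative. Indeed, the latter is obtained by realizing the multiplicative transformation $K\to HP$ on smooth affine test schemes and applying the period map \cite[Section 4]{Bl}.

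\begin{prop}\label{criterion}
Let $A$ be smooth and proper over $\C$.
\begin{enumerate}
\item[(1)] $A$ has the K\"unneth property over $\Lambda$ if and only if $[\Delta]$ lies in the image of
\[
\pi_0\big(\KL(A)\otimes_{KU_\Lambda}\KL(A^{\op})\big)\to\pi_0\KL(A\otimes A^{\op}).
\]
\item[(2)] In that case $\KL(A)$ is perfect, and $A$ satisfies Conjecture \ref{lattice}.
\item[(3)] If $A$, $A^{\op}$ and $A\otimes A^{\op}$ satisfy Conjecture \ref{lattice}, then $A$ has the K\"unneth property over $\Q$.
\item[(4)] Geometric categories have the K\"unneth property over $\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{formal} gives (1) and the perfectness in (2). The functor $HP$ is symmetric monoidal on smooth and proper categories. So in (2), both $\Kt\otimes\C$ and $HP$ carry the duality between $A$ and $A^{\op}$ to a duality. A map of dual pairs that respects evaluation and coevaluation is an equivalence. Part (3) follows from (1) and the K\"unneth formula for $HP$, because $\C$ is faithfully flat over $\Q$.

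For $A=\Perf(X)$, the condition in (1) follows from Blanc's comparison and the K\"unneth formula for finite complexes. The K\"unneth property passes to retracts, which gives (4).
\end{proof}

\subsection{Motivic spectra and their realizations}

We recall the following from \cite[Section 3]{BRTV} and \cite[Section 7]{Mo}; see also \cite{AH}. For a variety $T$ over a field of characteristic zero, there is a lax symmetric monoidal functor $E$ from $T$-linear categories to $KGL$-modules in $SH(T)$. The spectrum $E(\CC)$ represents $Y\mapsto KH(\CC_Y)$ on smooth $T$-schemes, and $E(\Perf(T))=KGL$. For $T=\Spec\C$, the Betti realization of $E(\CC)$ is $\Kt(\CC)$.

The functor $E$ commutes with pushforward, where a category is pushed forward by restricting scalars. There are also multiplicative base change maps
\begin{equation}\label{basechange}
f^*E(\CC)\longrightarrow E(f^*\CC).
\end{equation}
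These are equivalences when $f$ is smooth. By the continuity of $KH$ and of $SH$ \cite[Section 4.3]{CD}, they remain equivalences when $f$ is a cofiltered limit of smooth morphisms with affine transition maps.

Now let $S$ be quasi-projective over $\C$. A sheaf of $KU_\Lambda$-modules on $S^{\an}$ is a \emph{local system} if it is locally constant with perfect stalks. It is \emph{constructible} if it is a local system on each stratum of a finite algebraic stratification. Let $\DD(S)$ be the ind-completion of the category of constructible sheaves, and let $\mathbf 1$ be its unit.

The operations $f^*,f_*,f_!,f^!,\otimes$ on motivic spectra preserve compact objects and filtered colimits. Betti realization commutes with them on compact objects \cite{Ay}. They also commute with tensoring by $KGL$, which is a colimit of dualizable objects pulled back from $\Spec\C$. Extending by colimits, we get a realization functor from $KGL$-modules to $\DD(S)$ that commutes with all five operations.

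Let $\F(\CC)\in\DD(S)$ be the realization of $E(\CC)$. Then $\F$ is lax symmetric monoidal and $\F(\Perf(S))=\mathbf 1$. For $p:S\to\Spec\C$ we have
\begin{equation}\label{sections}
p_*\F(\CC)\simeq\KL(\CC).
\end{equation}

\begin{lem}\label{sheaves}
Let $S$ be smooth.
\begin{enumerate}
\item[(1)] An object of $\DD(S)$ whose stalks all vanish is zero.
\item[(2)] A dualizable object of $\DD(S)$ is a local system.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write the object as a filtered colimit of constructible sheaves $G_\alpha$. By Noetherian induction on $S$, constructible sheaves of finitely generated $\Lambda$-modules satisfy the ascending chain condition. So for each $\alpha$, some transition map $G_\alpha\to G_\beta$ vanishes on the homotopy sheaves $\pi_0$ and $\pi_1$, and hence on all homotopy sheaves. Sheaves of abelian groups on a manifold have bounded injective dimension \cite[Exercise III.2]{KS}. A long enough composite of such maps is therefore null.

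(2) The unit is compact, so the object and its dual are constructible. Fix a stratification adapted to both. The map from the stalk at a point to the stalk at a nearby point is a symmetric monoidal natural transformation. It is therefore an equivalence on dualizable objects.
\end{proof}

\section{Nil-invariance and d\'evissage with coefficients}\label{nil}

Until Section \ref{devsection}, let $R$ be a commutative $\C$-algebra, and let $\A$ be a smooth and proper $R$-linear category with generator $G$. We use homological grading. A map is \emph{$n$-connective} if its fiber is concentrated in degrees at least $n$.

\subsection{Shortening complexes}

Let $B$ be a connective dg $R$-algebra. The category $\Perf(B)$ has a bounded weight structure, in which $P[j]$ has weight $j$ for $P$ finitely generated and projective \cite{Bo}. We use two of its properties:
\begin{itemize}
\item Every map from an object of weights $\le j$ to an object of weights $>j$ is null.
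\item If $P$ has weights in $[a,b]$ and $a\le j<b$, there is a triangle $P'\to P\to P''$ with $P'$ of weights in $[a,j]$ and $P''$ of weights in $[j+1,b]$.
\end{itemize}

Fix a sequence $(B_i)_{i\ge0}$ of connective dg $R$-algebras. Let $a\le b$ be sequences of integers. Define
\[
\PP[a,b]\subset\prod_i\Perf(B_i)
\]
to consist of the $(P_i)$ for which there is a constant $c$ such that each $P_i$ has weights in $[a_i-c,b_i+c]$. This is a thick $R$-linear subcategory.

\begin{lem}\label{swindle}
Let $a\le m\le b$, and let $H$ be a localizing invariant of $R$-linear categories.
\begin{enumerate}
\item[(1)] If $b-m\le m-a$, then $H(\PP[a,m])\to H(\PP[a,b])$ is an equivalence.
\item[(2)] If $m-a\le b-m$, then $H(\PP[m,b])\to H(\PP[a,b])$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
By the two properties above, every map from an object of $\PP[a,m]$ to an object of $\PP[m,b]$ factors through their intersection $\PP[m,m]$. Also, every object of $\PP[a,b]$ is an extension of an object of $\PP[m,b]$ by one of $\PP[a,m]$. Hence the inclusion induces an equivalence of Verdier quotients
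\[
\iota:\PP[m,b]/\PP[m,m]\xrightarrow{\ \simeq\ }\PP[a,b]/\PP[a,m].
\]
Let $d_i$ be the least even integer with $d_i\ge b_i-m_i$, and put
\[
h(P)_i=\bigoplus_{j=1}^{d_i/2}P_i[-2j],\qquad \sigma(P)_i=P_i[-d_i].
\]
There is a natural isomorphism $h(P)[2]\oplus\sigma(P)\cong P\oplus h(P)$.

Under the hypothesis of (1), the $R$-linear functor $h$ sends $\PP[m,b]$ into $\PP[a,b]$, and it sends $\PP[m,m]$ into $\PP[a,m]$. The functor $\sigma$ sends all of $\PP[m,b]$ into $\PP[a,m]$. On the quotients we therefore have $h[2]\cong\iota\oplus h$, so $H(\iota)=0$ by additivity. Since $\iota$ is an equivalence, $H$ vanishes on its target. This proves (1).

For (2), use the equivalence $\PP[a,m]/\PP[m,m]\simeq\PP[a,b]/\PP[m,b]$ and shift in the opposite direction.
\end{proof}

\begin{lem}\label{product}
The map $K_0(\A\otimes_R\PP[0,0])\to\prod_iK_0(\A\otimes_RB_i)$ is bijective.
\end{lem}

\begin{proof}
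Since $\A$ is dualizable, $\A\otimes_R\CC\simeq\Fun_R(\A^{\op},\CC)$ naturally in $\CC$. Define the \emph{size} of an object $X$ of $\A\otimes_R\Perf(B_i)$ to be the least $L\ge0$ such that $X(G)$ has weights in $[-L,L]$. An object of $\A\otimes_R\PP[-L,L]$ is then the same as a sequence $(X_i)$ with sizes at most $L_i+c$, for some constant $c$.

Put $L_i'=\lceil L_i/2\rceil$. Applying both parts of Lemma \ref{swindle} to $K(\A\otimes_R-)$ gives
\begin{equation}\label{halve}
K_0(\A\otimes_R\PP[-L',L'])\xrightarrow{\ \cong\ }K_0(\A\otimes_R\PP[-L,L]).
\end{equation}

For surjectivity, let $(x_i)$ be a sequence of classes. Represent $x_i$ by an object $X_i$ of least possible size $L_i$. By \eqref{halve}, the $x_i$ are also represented by objects of sizes at most $L_i'+c$. Minimality gives $L_i\le L_i'+c$, so $L_i\le2c+1$. Thus $(X_i)$ lies in $\A\otimes_R\PP[0,0]$.

For injectivity, recall that an object $X$ of a triangulated category has class zero exactly when there are triangles $U\to X\oplus W\to V$ and $U\to W\to V$ \cite[Lemma 2.4]{Th}. Let $X=(X_i)$ lie in $\A\otimes_R\PP[0,0]$, with every $[X_i]=0$. Choose such triangles for $X_i$ so as to minimize the largest size $L_i$ of $U_i,V_i,W_i$. Then $[X]$ vanishes in the target of \eqref{halve}, and hence in the source. The same criterion, applied in the source, gives $L_i\le L_i'+c$. So $L$ is bounded, and $[X]=0$ in $K_0(\A\otimes_R\PP[0,0])$.
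\end{proof}

\begin{lem}\label{connective}
There is an integer $n_0$ such that every $n_0$-connective map $B\to B'$ of connective dg $R$-algebras induces a bijection $K_0(\A\otimes_RB)\to K_0(\A\otimes_RB')$.
\end{lem}

\begin{proof}
Otherwise, choose for each $i$ an $i$-connective counterexample $B_i\to B_i'$. Let $\PP_j$ and $\PP_j'$ be the categories $\PP[0,0]$ formed from $(B_i)_{i\ge j}$ and $(B_i')_{i\ge j}$.

Suppose $P,Q\in\Perf(B_i)$ have weights in $[-c,c]$. Extension of scalars is then $(i-2c)$-connective on the mapping spectrum from $P$ to $Q$. So $\colim_j\PP_j\to\colim_j\PP_j'$ is fully faithful. Its target is generated by sequences of finitely generated free modules, and these lift. The functor is therefore a Morita equivalence.

By Lemma \ref{product}, it follows that
\[
\colim_j\prod_{i\ge j}K_0(\A\otimes_RB_i)\longrightarrow\colim_j\prod_{i\ge j}K_0(\A\otimes_RB_i')
\]
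is bijective. This forces the $i$th map to be bijective for all large $i$, a contradiction.
\end{proof}

\subsection{Nil-invariance}

We will use the usual homotopy $b\mapsto t^{w}b$, for $b$ of weight $w$. It shows that $KH(\CC)\simeq KH(\CC\otimes B)$ for every $\CC$, whenever the dg-algebra $B$ has an auxiliary grading by $\mathbb N$ with weight zero part $\C$.

\begin{lem}\label{triangle}
Let $T=\{xy(1-x-y)=0\}\subset\mathbb A^2$. For every dg-category $\CC$, there is a natural equivalence $KH(\CC\otimes\OO(T))\simeq KH(\CC)\oplus\Sigma^{-1}KH(\CC)$.
\end{lem}

\begin{proof}
Put $H(Y)=KH(\CC\otimes\Perf(Y))$. For a nodal curve $V$, consider the square formed by $V$, its normalization, its set of nodes, and their preimage. Let $\Theta(V)$ be the total fiber of $H$ on this square. Then $\Theta$ satisfies Zariski descent and vanishes on smooth curves.

For $N=\{xy=0\}$, the ring $\OO(N)$ is graded, so $\Theta(N)=0$. By Mayer--Vietoris, $\Theta$ vanishes on every open subset of $N$. The curve $T$ is covered by such open sets, so $\Theta(T)=0$. Thus $H(T)$ is the pullback $KH(\CC)^3\times_{KH(\CC)^6}KH(\CC)^3$. This is the cohomology of a hexagon with coefficients in $KH(\CC)$.
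\end{proof}

We need the main theorem of Land--Tamme \cite{LT} in its $R$-linear form. Let $B=B_1\times_{B_{12}}B_2$ be a pullback of dg $R$-algebras. Then the maps $B_k\to B_{12}$ factor through an algebra $B_1\odot B_2$ with underlying module $B_1\otimes_BB_2$. Every localizing invariant takes the square formed by $B$, $B_1$, $B_2$ and $B_1\odot B_2$ to a pullback square.

If these algebras are connective and both maps $B\to B_k$ are $n$-connective, then $B_1\odot B_2\to B_{12}$ is $(2n+2)$-connective. Indeed, its fiber is the tensor product over $B$ of the cofibers of the maps $B\to B_k$.

\begin{prop}\label{nilinvariance}
If $I\subset R$ is a nilpotent ideal, then $KH(\A)\to KH(\A\otimes_RR/I)$ is an equivalence.
\end{prop}

\begin{proof}
Call a map of connective dg $R$-algebras \emph{good} if $KH(\A\otimes_R-)$ inverts it.

We first show that an $n_0$-connective map $B\to B'$ is good. Such a map stays $n_0$-connective after tensoring with any ordinary $\C$-algebra. By the Bass fundamental theorem, $K_{-j}$ is a natural retract of $K_0$ of a Laurent extension. So Lemma \ref{connective} shows that $K(\A\otimes_RB)\to K(\A\otimes_RB')$ is an isomorphism in degrees $\le0$, and its cofiber is $1$-connective.

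The same holds after tensoring with $\OO(\Delta^q)\otimes\OO(T)^{\otimes r}$, and after realizing in $q$. Let $M$ be the cofiber of $KH(\A\otimes_RB)\to KH(\A\otimes_RB')$. Lemma \ref{triangle} now shows that $\Sigma^{-r}M$ is $1$-connective for every $r$. Hence $M=0$.

Next, fix $n\ge0$ and assume that all $(n+1)$-connective maps are good. Let $B\to B'$ be a square-zero extension by an $n$-connective bimodule $J$, so that $B=B'\times_{B'\oplus J[1]}B'$. Both maps
\[
B'\odot B'\longrightarrow B'\oplus J[1]\longrightarrow B'
\]
are $(n+1)$-connective, hence good. Each structure map $B'\to B'\odot B'$ is a section of their composite, so it is good. By the Land--Tamme square, $B\to B'$ is good.

For $n\ge1$ and any connective $B$, the map $\tau_{\le n}B\to\tau_{\le n-1}B$ is such an extension \cite[Section 7.4.1]{Lu}. The map $B\to\tau_{\le n}B$ is good by assumption, so $B\to\tau_{\le n-1}B$ is good. An $n$-connective map becomes an equivalence after applying $\tau_{\le n-1}$, so it too is good.

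By descending induction, all $1$-connective maps are good. The case $n=0$ then shows that ordinary square-zero extensions are good. The map $R\to R/I$ is a finite composite of these.
\end{proof}

\subsection{D\'evissage}\label{devsection}

\begin{prop}\label{devissage}
Let $Z\subset X$ be a closed immersion of smooth complex varieties, let $\A$ be smooth and proper over $X$, and let $D$ be any $\C$-linear dg-category. Pushforward and restriction give a fiber sequence
\[
KH(\A_Z\otimes D)\longrightarrow KH(\A\otimes D)\longrightarrow KH(\A_{X\setminus Z}\otimes D).
\]
\end{prop}

\begin{proof}
By Zariski descent, we may assume that $X$ is affine and that the normal bundle of $Z$ is trivial. Let $Z_n=\Spec R_n$ be cut out by the $n$th power of the ideal of $Z$. Since $Z$ is smooth, $R_n\cong R_1\otimes W_n$, where $W_n=\C[x_1,\dots,x_c]/(x_1,\dots,x_c)^n$.

The fiber of the restriction map is $KH(\A\otimes_X\Perf_Z(X)\otimes D)$. We have $\Perf_Z(X)\simeq\colim_nD^b_{\mathrm{coh}}(Z_n)$ along the pushforward functors \cite[Section 7]{GR}. Write $\A_n$ for the restriction of $\A$ to $Z_n$. It suffices to show that
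\begin{equation}\label{push}
KH\big(\B\otimes_{R_n}\Perf(Z)\otimes D\big)\longrightarrow KH\big(\B\otimes_{R_n}D^b_{\mathrm{coh}}(Z_n)\otimes D\big)
\end{equation}
is an equivalence for $\B=\A_n$.

Consider the category whose objects are smooth and proper $R_n$-linear categories, with morphisms $KH_0(\B^{\op}\otimes_{R_n}\B')$ composed by convolution. The map \eqref{push} is natural, up to homotopy, in these morphisms. By Proposition \ref{nilinvariance}, restriction from $R_n$ to $R_1$ is fully faithful on this category. So $\A_n$ is isomorphic in it to the constant family $\A_Z\otimes W_n$, and we may take $\B$ to be the latter.

Since $Z$ is smooth, $D^b_{\mathrm{coh}}(Z_n)\simeq\Perf(Z)\otimes D^b_{\mathrm{coh}}(W_n)$. The category $D^b_{\mathrm{coh}}(W_n)$ is generated by the residue field. So \eqref{push} becomes
\[
KH(\A_Z\otimes D)\longrightarrow KH(\A_Z\otimes D\otimes \mathrm{REnd}_{W_n}(\C)).
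\]
The normalized cobar model of $\mathrm{REnd}_{W_n}(\C)$ inherits an auxiliary grading by $\mathbb N$ from $W_n$, with weight zero part $\C$. The map is therefore an equivalence.
\end{proof}

\section{Stalks and costalks of topological $K$-theory}\label{costalks}

Let $S$ be smooth, connected and quasi-projective.

\begin{lem}\label{genericstalk}
Suppose that an $S$-linear category $\CC$ descends to a model $S_0$ over a subfield of $\C$, and that $s\in S(\C)$ lies over the generic point of $S_0$. Then base change $s^*\F(\CC)\to\KL(\CC_s)$ is an equivalence.
\end{lem}

\begin{proof}
A field extension in characteristic zero is a filtered colimit of smooth algebras. So \eqref{basechange} is an equivalence both for $q:S\to S_0$ and for $q\circ s$. It is therefore an equivalence for $s$ and $\CC$.
\end{proof}

Let $i:Z\to S$ be a smooth closed subvariety. For an $S$-linear category $\CC$, pushforward $\CC_Z\to\CC$ is $S$-linear. It induces a map $i_*\F(\CC_Z)\to\F(\CC)$, with adjoint
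\[
\gamma:\F(\CC_Z)\longrightarrow i^!\F(\CC).
\]
For locally closed $Z$, we define $\gamma$ after restricting to an open set.

\begin{prop}\label{purity}
The map $\gamma$ is an equivalence if $\CC=\A\otimes D$, with $\A$ smooth and proper over $S$ and $D$ any $\C$-linear category. In particular, $t^!\F(\A)\simeq\KL(\A_t)$ for every $t\in S(\C)$.
\end{prop}

\begin{proof}
We may assume that $Z$ is closed. The spectrum $i_*i^!E(\CC)$ represents the fiber of $KH(\CC_Y)\to KH(\CC_{Y\setminus Y_Z})$ on smooth $S$-schemes $Y$. The spectrum $i_*E(\CC_Z)$ represents $KH(\CC_{Y_Z})$. Proposition \ref{devissage} identifies the two. Since $i_*$ is conservative, the claim follows by realization.
\end{proof}

Pushforward of perfect complexes is compatible with composition and with external products, so the same is true of $\gamma$. For $\CC=\Perf(S)$, the map $\gamma$ gives $\mathbf 1\simeq i^!\mathbf 1$. This yields a natural map
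\[
\pi:i^*G\simeq i^*G\otimes i^!\mathbf 1\longrightarrow i^!G,
\]
which is an equivalence when $G$ is a local system. For $G=\F(\CC)$, the map $\pi$ is base change followed by $\gamma$. This is the naturality of the product $\F(\CC)\otimes\F(-)\to\F(\CC\otimes_S-)$ for the functor $i_*:\Perf(Z)\to\Perf(S)$.

Let $\delta:S\to S\times S$ be the diagonal, and put $G\otimes^!G'=\delta^!(G\boxtimes G')$. On constructible sheaves, Verdier duality exchanges $\otimes^!$ and $\otimes$. In particular, each costalk functor $t^!$ is symmetric monoidal for $\otimes^!$. The unit for $\otimes^!$ is the dualizing sheaf, which the complex orientation identifies with $\mathbf 1$.

For $\A$ and $\B$ smooth and proper over $S$, Proposition \ref{purity} applied to $\delta$ defines a product
\[
\mu^!:\F(\A)\otimes^!\F(\B)\longrightarrow\delta^!\F(\A\boxtimes\B)\xrightarrow{\ \gamma^{-1}\ }\F(\A\otimes_S\B).
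\]
The compatibilities above give two facts.
\begin{itemize}
\item[(a)] The composite $\mu^!\circ\pi$ is the ordinary product $\mu:\F(\A)\otimes\F(\B)\to\F(\A\otimes_S\B)$.
\item[(b)] The costalk $t^!\mu^!$ is the product $\KL(\A_t)\otimes_{KU_\Lambda}\KL(\B_t)\to\KL(\A_t\otimes\B_t)$. The costalk of the map induced by an $S$-linear functor $\A\to\B$ is the map induced by its fiber at $t$.
\end{itemize}

\section{Specialization of the K\"unneth property}

Let $S$ and $\A$ be as in Theorem \ref{main}. Put
\[
F=\F(\A),\qquad F'=\F(\A^{\op}),\qquad G=\F(\A\otimes_S\A^{\op}),
\]
and let $\Delta:\mathbf 1\to G$ be the class of the diagonal.

\subsection{Spreading out the decomposition}

\begin{lem}\label{open}
There is a dense open $U\subset S$ such that
\[
\mu:\F(\A_U)\otimes\F(\CC)\longrightarrow\F(\A_U\otimes_U\CC)
\]
is an equivalence for every $U$-linear category $\CC$. The restrictions of $F$, $F'$ and $G$ to $U$ are local systems.
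\end{lem}

\begin{proof}
Let $Q$ be the cofiber of $\mu:F\otimes F'\to G$. By Lemma \ref{genericstalk} and the hypothesis on $\A_s$, the composite $\mathbf 1\to G\to Q$ vanishes on the stalk at $s$. It therefore factors through a map $\mathbf 1\to Q_0$, with $Q_0$ constructible, that already vanishes on that stalk.

The support of the resulting section of $\pi_0Q_0$ is constructible and closed in the analytic topology, hence Zariski closed. Let $U$ be its complement. It contains $s$, so it is dense.

For $u\in U(\C)$, the lax symmetric monoidal functor $u^*\F$ satisfies the hypothesis of Lemma \ref{formal}. So the map in the statement is an equivalence on every stalk, and hence an equivalence by Lemma \ref{sheaves}(1). Now Lemma \ref{formal} applies to $\F$ itself, and shows that $F|_U$ and $F'|_U$ are dual to each other. They are local systems by Lemma \ref{sheaves}(2), and so is their tensor product $G|_U$.
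\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (1)]
Let $j:U\to S$ be as in Lemma \ref{open}. The sheaf $F\boxtimes F'$ is a local system on $U\times U$. By (a), the map $\mu^!:F\otimes^!F'\to G$ is therefore an equivalence over $U$. Adjunction gives a commutative square
\[
\begin{array}{ccc}
j_!\mathbf 1&\longrightarrow&F\otimes^!F'\\[2pt]
\big\downarrow&&\big\downarrow{\scriptstyle\mu^!}\\[2pt]
\mathbf 1&\xrightarrow{\ \Delta\ }&G.
\end{array}
\]
Let $t\in S(\C)$. The map $t^!j_!\mathbf 1\to t^!\mathbf 1$ is Verdier dual to $KU_\Lambda\to KU_\Lambda(V\cap U^{\an})$, where $V$ is a small ball about $t$. The latter map is split by evaluation at any point of the nonempty set $V\cap U^{\an}$. So $t^!j_!\mathbf 1\to t^!\mathbf 1$ has a section.

It follows that $t^!\Delta$ factors through $t^!\mu^!$. By (b), the diagonal class of $\A_t$ comes from $\KL(\A_t)\otimes_{KU_\Lambda}\KL(\A_t^{\op})$. Now apply Proposition \ref{criterion}.
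\end{proof}

By (1), the hypothesis of the theorem holds for the restriction of $\A$ to every smooth connected locally closed subvariety. Noetherian induction then gives a finite stratification of $S$ by such subvarieties $i_Z:Z\to S$, with the conclusion of Lemma \ref{open} holding for $\A_Z$ on all of $Z$. Every object $H$ of $\DD(S)$ has a finite filtration with graded pieces $i_{Z*}i_Z^!H$.

\begin{proof}[Proof of (2)]
By Proposition \ref{purity}, each $i_Z^!F\simeq\F(\A_Z)$ is a local system. So $F$ is constructible, and the same holds for $F'$ and $G$. Costalks detect equivalences between constructible sheaves. Thus (1) and (b) show that $\mu^!:F\otimes^!F'\to G$ is an equivalence on all of $S$.

The diagonal and the evaluation functor of $\A$ now give maps
\[
\mathbf 1\longrightarrow F\otimes^!F',\qquad F'\otimes^!F\longrightarrow\mathbf 1.
\]
On the costalk at $t$, these are the duality data for $\KL(\A_t)$ from Lemma \ref{formal}. So both composites in the triangle identities are equivalences, and $F$ is dualizable for $\otimes^!$.

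The Verdier dual of $F$ is then dualizable for $\otimes$, and hence is a local system. Since $S$ is smooth, $F$ is a local system. Consequently $t^*F\simeq t^!F\simeq\KL(\A_t)$. The formula for $\KL(\A)$ is \eqref{sections}.
\end{proof}

\begin{proof}[Proof of (3)]
Let $D$ be a $\C$-linear category, and consider the external product
\[
\nu:F\otimes p^*\KL(D)\longrightarrow\F(\A\otimes D).
\]
By Proposition \ref{purity}, $i_Z^!\nu$ is the corresponding map for $\A_Z$. This is an equivalence by Lemma \ref{open} for $\CC=\Perf(Z)\otimes D$, together with \eqref{basechange} for $Z\to\Spec\C$. Hence $\nu$ is an equivalence.

The functor $p_*$ preserves colimits in $\DD(S)$, so it commutes with tensoring by a constant module. Applying it to $\nu$ and using \eqref{sections} gives the K\"unneth property for $\A$. If $S$ is projective, then $\A$ is smooth and proper over $\C$, and Proposition \ref{criterion}(2) applies.
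\end{proof}

Corollary \ref{limits} follows from Theorem \ref{main} and Proposition \ref{criterion}(4).

\begin{ex}
Let $f:Y\to U$ be a smooth projective morphism to a dense open subset of $S$. Suppose that $\Perf(Y)$ extends to a smooth and proper $S$-linear category $\A$. We assume nothing about extending $Y$ itself. Every limit $\A_t$ satisfies the lattice conjecture, and $\Kt(\A_t)\simeq KU(Y_u^{\an})$ for $u\in U(\C)$.

Moreover, $\F(\A)|_U\simeq f_*KU$. So the local monodromy of $f$ around $S\setminus U$ acts trivially on the integral $K$-groups of $Y_u^{\an}$, including their torsion.
\end{ex}

\begin{ex}
Suppose that $\A$ is \'etale locally $\Perf(S\times Y)$, for a smooth projective variety $Y$, with arbitrary Fourier--Mukai equivalences as gluing data. Then $\Kt(\A)$ is the cohomology of $S^{\an}$ with coefficients in a local system with fiber $KU(Y^{\an})$. If $S$ is projective, $\A$ satisfies the lattice conjecture. When $Y$ is a point, the local system is invertible and its cohomology is a twisted $K$-theory, as in Theorem \ref{moulinos}.
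\end{ex}

\begin{question}\label{question}
Does Theorem \ref{main} hold when $s$ is an arbitrary point?
\end{question}

\begin{rem}
The assumption that $s$ is very general enters only through Lemma \ref{genericstalk}. The answer to Question \ref{question} is therefore ``yes'' if base change $t^*\F(\CC)\to\KL(\CC_t)$ is an equivalence for every smooth and proper $\CC$ and every $t$. By Proposition \ref{purity}, this is the assertion that $\pi:t^*\F(\CC)\to t^!\F(\CC)$ is an equivalence.
\end{rem}

\end{document}
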